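# The logarithmic Sobolev constant of projective spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the extremal functions of the logarithmic Sobolev inequality on $\mathbb{CP}^n$, $n\ge 50$, and on $\mathbb{HP}^n$ and $\mathbb{RP}^n$, $n>100$, depend only on the distance from a point. The optimal constant is therefore exactly that of a two-allele Wright–Fisher diffusion. The proof uses no rearrangement. The logarithmic derivatives of an extremal along isometries are strictly sub-Gaussian, and we show that this is incompatible with the algebraic relations among them unless the extremal is radial. We also find the second term of the constant as the dimension grows.

## 1. Introduction

Let $M$ be a compact connected Riemannian manifold with normalized volume $\mu$. The logarithmic Sobolev inequality on $M$ reads

$$
\rho\,\mathrm{Ent}_\mu(f^2)\le 2\int|\nabla f|^2\,d\mu,\qquad \mathrm{Ent}_\mu(f^2)=\int f^2\log\frac{f^2}{\int f^2d\mu}\,d\mu. \tag{1}
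$$

Its best constant $\rho(M)$ is the rate of hypercontractivity of the heat semigroup, by a theorem of Gross [6]. It never exceeds the spectral gap $\lambda(M)$. The book [4] gives an account of the subject.

On round spheres $\rho=\lambda$, as shown by Mueller and Weissler [8]. The next simplest symmetric spaces are the projective spaces $\mathbb{KP}^n$, where $\mathbb K$ is $\mathbb R$, $\mathbb C$ or $\mathbb H$ and $n\ge2$. We give them the quotient metric of the unit sphere of $\mathbb K^{n+1}$ and put

$$
k=\dim_{\mathbb R}\mathbb K,\qquad N=kn,\qquad D=k(n+1).
$$

Here $\rho<\lambda=2D$. The constant is thus not found by linearizing at $f=1$. It is attained at a nonconstant solution of a nonlinear equation in $N$ variables.

The curvature criterion of Bakry and Émery [3] and its refinement by Rothaus [11] give lower bounds of the form $N+O(1)$. Saloff-Coste [12] studied constants of this kind in connection with convergence to equilibrium. The real case concerns even functions on the sphere, for which improved inequalities were proved by Dolbeault, Esteban and Loss [5] and, recently, by Wei, Yan and Ye [14]. To our knowledge, these works leave $\rho(\mathbb{KP}^n)$ undetermined.

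On the sphere, rearrangement reduces (1) to functions of one variable. That route is closed on projective spaces, because geodesic balls of large volume are not isoperimetric; see Viana [13] for the isoperimetric problem there. We prove that the reduction is nevertheless valid for all but finitely many $n$.

**Definition 1.** A function on $\mathbb{KP}^n$ is *radial* if it depends only on the distance from some point. An *extremal* is a smooth, positive, nonconstant function $u$ with $\int u^2d\mu=1$ that gives equality in (1) with $\rho=\rho(\mathbb{KP}^n)$.

Our main result is the following.

**Proposition 1.** *Assume that $n\ge50$ if $\mathbb K=\mathbb C$, that $n\ge97$ if $\mathbb K=\mathbb H$, and that $n\ge101$ if $\mathbb K=\mathbb R$. Then every extremal is radial. Consequently,*

$$
\rho(\mathbb{KP}^n)=\inf_g\ \frac{8\int_0^1y(1-y)\,g'(y)^2\,\beta(dy)}{\mathrm{Ent}_\beta(g^2)}, \tag{2}
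$$

*where $\beta$ is the $\mathrm{Beta}(k/2,N/2)$ law and $g$ ranges over smooth, positive, nonconstant functions on $[0,1]$. The infimum is attained.*

The next result measures how far the curvature bounds are from the truth.

**Proposition 2.** *As $n\to\infty$,*

$$
\rho(\mathbb{RP}^n)=n+2\sqrt{n\log2}+O(1),
$$

*while for $\mathbb K=\mathbb C$ or $\mathbb H$,*

$$
\rho(\mathbb{KP}^n)=N+(1+o(1))\sqrt{(k-1)\,N\log N}.
$$

**Remarks.** (i) The right-hand side of (2) is the logarithmic Sobolev constant of the Wright–Fisher diffusion described in Section 1.2. We do not have a closed form for it.

(ii) The lower limits on $n$ come from a counting argument and are unlikely to be optimal. We do not settle the remaining values of $n$ or the Cayley plane.

(iii) The second term in Proposition 2 is $2\sqrt{N\ell}$, where $\ell$ is the entropy lost when a single bump on the sphere is averaged over the unit scalars. This loss is $\log 2$ in the real case and is asymptotic to $\frac{k-1}4\log N$ in the others.

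The rest of this section fixes notation and collects known facts. Section 2 contains the sub-Gaussian estimate, and deduces from it that the symmetry group of an extremal is large. Section 3 identifies that group and proves Proposition 1. Proposition 2 is proved in Section 4.

### 1.1. Notation

Scalars act on $\mathbb K^{n+1}=\mathbb R^D$ from the right and matrices act from the left. We write $x^*y=\sum\bar x_iy_i$, so that the real inner product is $\langle x,y\rangle=\mathrm{Re}\,x^*y$.

Let $S$ be the unit sphere, $\mu$ its uniform probability measure, and $G$ the group of unit scalars. A function on $S$ is *invariant* if $f(xq)=f(x)$ for all $q\in G$. Functions on $\mathbb{KP}^n=S/G$ are identified with invariant functions. All gradients and Laplacians are taken on $S$; on invariant functions they agree with those of the quotient.

Let $\mathfrak g$ be the Lie algebra of skew-Hermitian matrices over $\mathbb K$. An element $X\in\mathfrak g$ acts on functions by

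$$
Xf(x)=\langle Xx,\nabla f(x)\rangle .
$$

This action preserves invariance and commutes with $\Delta$.

For a $\mathbb K$-subspace $F$, let $\mathfrak s(F)\subseteq\mathfrak g$ denote $\mathfrak{so}(F)$, $\mathfrak{su}(F)$ or $\mathfrak{sp}(F)$, according to the field. When $\dim_{\mathbb K}F\ge2$, the corresponding connected group is transitive on the unit sphere of $F$. For orthogonal subspaces $F_1,F_2$, put

$$
\mathfrak p(F_1,F_2)=\mathrm{span}_{\mathbb R}\{ab^*-ba^*:\ a\in F_1,\ b\in F_2\}.
$$

From now on $\rho=\rho(\mathbb{KP}^n)$. The letters $c,C$ denote positive absolute constants.

### 1.2. Background on the radial process and on extremals

*The radial process.* For a unit vector $e$, the function $Y=|e^*x|^2$ is the squared cosine of the distance from the point $eG$. The smooth functions that are radial about this point are the functions $g(Y)$ with $g$ smooth on $[0,1]$. Since $|\nabla Y|^2=4Y(1-Y)$ and $\Delta Y=2k-2DY$, the Laplacian acts on them as

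$$
4y(1-y)\,g''+(2k-2Dy)\,g'.
$$

This is eight times the generator of the two-allele Wright–Fisher diffusion with mutation parameters $(k/2,N/2)$. Its invariant law $\beta$ is the law of $Y$ under $\mu$. So the right-hand side of (2) is the best constant in (1) among radial functions.

*Extremals.* We use the following theorem of Rothaus [9, 10]. On a compact connected manifold with $\rho<\lambda$, some nonconstant nonnegative function gives equality in (1). Every such function $u$, normalized in $L^2(\mu)$, is smooth and strictly positive and satisfies

$$
-\Delta u=\rho\,u\log u. \tag{3}
$$

The hypothesis $\rho<\lambda$ is checked after Lemma 3.

## 2. Derivatives of an extremal along isometries

### 2.1. A sub-Gaussian estimate

The first lemma is Herbst's argument (see [4]), with an eigenvalue equation in place of the usual Lipschitz bound.

**Lemma 3.** *Let $\nu=e^w\mu$ be a probability measure, with $w$ smooth and invariant, and write $E$ for its expectation. Suppose that*

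$$
\rho\,\mathrm{Ent}_\nu(h^2)\le2E|\nabla h|^2\qquad\text{for all smooth invariant }h. \tag{4}
$$

*Let $\psi$ be smooth and invariant, with $\Delta\psi+\langle\nabla w,\nabla\psi\rangle=-\rho\psi$. Then*

$$
Ee^{t\psi}\le\exp\big(t^2E\psi^2/2\big),\qquad t\in\mathbb R. \tag{5}
$$

*In particular, $E\psi^3=0$ and $E\psi^4\le3(E\psi^2)^2$.*

*Proof.* The operator $\Delta+\langle\nabla w,\nabla\cdot\rangle$ is symmetric in $L^2(\nu)$, so $E\psi=0$. For $h=e^{t\psi/2}$, integration by parts gives

$$
E|\nabla h|^2=\frac t4E\langle\nabla e^{t\psi},\nabla\psi\rangle=\frac{\rho t}4E[\psi e^{t\psi}].
$$

With $\Lambda(t)=\log Ee^{t\psi}$, inequality (4) becomes $t\Lambda'-\Lambda\le t\Lambda'/2$. Hence $\Lambda(t)/t^2$ is nonincreasing on $(0,\infty)$. Its limit at zero is $E\psi^2/2$, which proves (5) for $t>0$. For $t<0$, replace $\psi$ by $-\psi$. The last assertion follows by comparing Taylor coefficients in (5). ∎

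Suppose that $\rho=2D$. Then the lemma applies to $\nu=\mu$ and $\psi=Y-k/D$, and shows that $\beta$ has zero third central moment. This is false for $n\ge2$. We conclude that $\rho<2D$ and that extremals exist. This third-moment obstruction is due to Rothaus.

For the rest of the paper, fix an extremal $u$ and set

$$
w=\log u^2,\qquad \nu=u^2\mu,\qquad V=\nabla w .
$$

The symbol $E$ denotes expectation under $\nu$. Equation (3) takes the form

$$
\Delta w+\tfrac12|\nabla w|^2+\rho w=0. \tag{6}
$$

**Lemma 4.** *For every Lipschitz function $h$ on $S$,*

$$
2\int|\nabla(uh)|^2d\mu=2E|\nabla h|^2+\rho E[h^2w],\qquad
\mathrm{Ent}_\mu(u^2h^2)=E[h^2w]+\mathrm{Ent}_\nu(h^2). \tag{7}
$$

*Moreover, the conclusions of Lemma 3 hold for $\psi=Xw$, for every $X\in\mathfrak g$.*

*Proof.* We have $|\nabla(uh)|^2=u^2|\nabla h|^2+\langle\nabla u,\nabla(uh^2)\rangle$. Integrating and using (3) gives the first identity. The second follows from the definition of entropy.

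Now apply (1) to $uh$ with $h$ invariant. The terms $\rho E[h^2w]$ cancel, and what remains is (4). Finally, differentiating (6) along the isometries $e^{tX}$ shows that $Xw$ satisfies the eigenvalue equation of Lemma 3. ∎

### 2.2. The dimension of the orbit

Define

$$
\mathfrak h=\{X\in\mathfrak g:\ Xw\equiv0\},\qquad m=\dim\mathfrak g-\dim\mathfrak h .
$$

Thus $\mathfrak h$ is the Lie algebra of the compact group of unitary matrices over $\mathbb K$ that preserve $u$. A priori, $m$ could be of order $n^2$. The next lemma shows that it is of order $n$. Its proof compares the trace and the rank of a moment matrix, as in the bound of Welch [15].

**Lemma 5.** *For every $n\ge2$, we have $m<12D$.*

*Proof.* Suppose that $m\ge12D$, and let $j=6D$. The space $\{Xw:X\in\mathfrak g\}$ has dimension $m$. Choose a basis $\psi_1,\dots,\psi_m$ that is orthonormal in $L^2(\nu)$, and put $\Psi=(\psi_1,\dots,\psi_m)$. Consider the positive semidefinite matrix

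$$
Q=E\big[\Psi^{\otimes j}(\Psi^{\otimes j})^{T}\big].
$$

*Step 1: The rank.* The matrix $Q$ is the Gram matrix of the products $\psi_{i_1}\cdots\psi_{i_j}$. Each $\psi_i$ has the form $\langle X_ix,V(x)\rangle$. Each product is therefore obtained by substituting $v=V(x)$ into a polynomial in $(x,v)\in\mathbb R^D\times\mathbb R^D$ that is homogeneous of degree $j$ in each argument. It follows that

$$
\operatorname{rank}Q\le\binom{D+j-1}{D-1}^2=\frac1{49}\binom{7D}{D}^2\le\frac1{49}\Big(\frac{7^7}{6^6}\Big)^{2D}\le\frac{312^D}{49}.
$$

*Step 2: The traces.* By Jensen's inequality,

$$
\operatorname{tr}Q=E|\Psi|^{2j}\ge m^j\ge(2j)^j .
$$

For a unit vector $\xi\in\mathbb R^m$, the function $\psi=\langle\xi,\Psi\rangle$ is of the form $Xw$ and has $E\psi^2=1$. By (5),

$$
\frac{t^{2j}}{(2j)!}E\psi^{2j}\le E\cosh(t\psi)\le e^{t^2/2}.
$$

Take $t^2=2j$ and use $(2j)!\le e\sqrt{2j}\,(2j/e)^{2j}$. This gives

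$$
E\psi^{2j}\le c_j:=e\sqrt{2j}\,(2j/e)^j .
$$

Let $\Psi'$ be an independent copy of $\Psi$. Conditioning on $\Psi'$, we obtain

$$
\operatorname{tr}Q^2=E\langle\Psi,\Psi'\rangle^{2j}\le c_j\,E|\Psi'|^{2j}=c_j\operatorname{tr}Q .
$$

*Step 3: Comparison.* Since $(\operatorname{tr}Q)^2\le\operatorname{rank}Q\cdot\operatorname{tr}Q^2$, we have $\operatorname{tr}Q\le c_j\operatorname{rank}Q$. The two previous steps then yield

$$
e^{6D}\le\frac{e\sqrt{12D}}{49}\,312^D\le\frac{\sqrt D}5\,312^D .
$$

But $e^6/312>5/4$ and $(5/4)^D>\sqrt D/5$. This is a contradiction. ∎

## 3. Radial symmetry of extremals

We use the following fact twice.

**Lemma 6.** *Let $F_1,F_2$ be nonzero orthogonal $\mathbb K$-subspaces, and let $F=F_1\oplus F_2$ have real dimension at least $5$. If $\mathfrak p(F_1,F_2)\subseteq\mathfrak h$, then $\mathfrak s(F)\subseteq\mathfrak h$.*

*Proof.* Write $\mathfrak s(F)=\mathfrak k\oplus\mathfrak p$, where $\mathfrak p=\mathfrak p(F_1,F_2)$ and $\mathfrak k$ is the block diagonal part. We have $[\mathfrak k,\mathfrak p]\subseteq\mathfrak p$ and $[\mathfrak p,\mathfrak p]\subseteq\mathfrak k$. So $\mathfrak p+[\mathfrak p,\mathfrak p]$ is a nonzero ideal of $\mathfrak s(F)$, and it lies in $\mathfrak h$. The Lie algebra $\mathfrak s(F)$ is simple. ∎

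### 3.1. A block of rotations in the symmetry group

It is classical that subgroups of small codimension in a classical group contain a large standard block; see, for instance, Mann [7]. The version we need has a short proof by counting roots.

**Lemma 7.** *Under the assumptions of Proposition 1, there is a $\mathbb K$-subspace $F$ such that $\mathfrak s(F)\subseteq\mathfrak h$ and $\dim_{\mathbb R}F>2(k+1)$.*

*Proof.* Let $\mathfrak t$ be a maximal abelian subalgebra of $\mathfrak h$. After a change of orthonormal basis, it lies in the standard maximal abelian subalgebra of $\mathfrak g$. Call a root of $\mathfrak g$ *bad* if its root space is not contained in the complexification $\mathfrak h_{\mathbb C}$.

We claim that there are at most $2m$ bad roots. Decompose the $m$-dimensional space $\mathfrak g_{\mathbb C}/\mathfrak h_{\mathbb C}$ into weight spaces of $\mathfrak t$. Fix a weight $\gamma$, and suppose that exactly $s$ roots of $\mathfrak g$ restrict to $\gamma$.

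- If $\gamma=0$, the weight space of $\mathfrak h_{\mathbb C}$ is $\mathfrak t_{\mathbb C}$. The weight space of the quotient then has dimension at least $s$.
- If $\gamma\ne0$ and $s\ge2$, the weight space of $\mathfrak h_{\mathbb C}$ has dimension at most one, since $\mathfrak h$ is compact. That of the quotient has dimension at least $s-1\ge s/2$.
- If $\gamma\ne0$, $s=1$ and the root is bad, the weight space of the quotient has dimension one.

Summing over $\gamma$ proves the claim.

Let $B_1,\dots,B_l$ be the coordinate lines if $\mathbb K=\mathbb C$ or $\mathbb H$, so that $l=n+1$. If $\mathbb K=\mathbb R$, let them be the $l=\lfloor(n+1)/2\rfloor$ planes rotated by the standard torus. The complexification of $\mathfrak p(B_i,B_j)$ is a sum of root spaces. The roots are $\pm(\varepsilon_i-\varepsilon_j)$ for $\mathbb C$, and $\pm\varepsilon_i\pm\varepsilon_j$ for $\mathbb R$ and $\mathbb H$.

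Call a pair $\{i,j\}$ bad if $\mathfrak p(B_i,B_j)\not\subseteq\mathfrak h$, and good otherwise. The negative of a bad root is bad, so each bad pair accounts for at least two bad roots. There are thus at most $m$ bad pairs. By Lemma 5, some index $i$ belongs to fewer than $24D/l$ of them.

Let $F$ be the sum of $B_i$ and all $B_j$ for which $\{i,j\}$ is good. In the real case $l\ge51$ and $D\le2l+1$, so $24D/l<49$. We obtain the following counts.

| $\mathbb K$ | bad pairs containing $i$ | good pairs containing $i$ | $\dim_{\mathbb R}F$ | $2(k+1)$ |
|---|---|---|---|---|
| $\mathbb R$ | $\le48$ | $\ge l-49\ge2$ | $\ge6$ | $4$ |
| $\mathbb C$ | $\le47$ | $\ge n-47\ge3$ | $\ge8$ | $6$ |
| $\mathbb H$ | $\le95$ | $\ge n-95\ge2$ | $\ge12$ | $10$ |

Lemma 6, applied to $B_i$ and its orthogonal complement in $F$, gives $\mathfrak s(F)\subseteq\mathfrak h$. ∎

### 3.2. From a block to a hyperplane

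*Proof of Proposition 1.* Take $F$ from Lemma 7, and let $r=\dim_{\mathbb R}F$. Since $u$ is not constant, $F^\perp\neq0$.

*Step 1: A product decomposition.* Almost every point of $S$ can be written uniquely as

$$
x=y+s\theta,\qquad y\in F^\perp,\quad s=\sqrt{1-|y|^2},\quad \theta\in F,\quad|\theta|=1 .
$$

As $\mathfrak s(F)\subseteq\mathfrak h$, we have $w(x)=f(y)$ for a function $f$ that is smooth on the open unit ball of $F^\perp$. Under $\mu$, the direction $\theta$ is uniform and independent of $y$. The same holds under $\nu$, because its density depends on $y$ alone.

For $a\in F^\perp$, define the $\mathbb K$-valued random variable

$$
\alpha_a=s\,(\nabla f(y))^*a,
$$

where $\nabla f$ is the Euclidean gradient. The map $a\mapsto\alpha_a$ is right $\mathbb K$-linear.

Let $b\in F$ be a unit vector and $X=ab^*-ba^*$. The component of $Xx$ in $F^\perp$ is $s\,a\,b^*\theta$. Therefore

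$$
Xw=\mathrm{Re}(\alpha_a\,b^*\theta)=\langle b\bar\alpha_a,\theta\rangle . \tag{8}
$$

Integrating over $\theta$ first gives

$$
E(Xw)^2=\frac{E|\alpha_a|^2}{r},\qquad E(Xw)^4=\frac{3E|\alpha_a|^4}{r(r+2)} .
$$

In particular these moments of $\alpha_a$ are finite. By Lemma 4, the fourth-moment bound of Lemma 3 applies, and it reads

$$
E|\alpha_a|^4\le\Big(1+\frac2r\Big)\big(E|\alpha_a|^2\big)^2,\qquad a\in F^\perp. \tag{9}
$$

*Step 2: The Hermitian form $(a,a')\mapsto E[\bar\alpha_a\alpha_{a'}]$ has rank at most one.* Suppose not. Then there are $a_1,a_2\in F^\perp$ that are orthonormal for this form. For every unit vector $(q_1,q_2)\in\mathbb K^2$, the vector $a=a_1q_1+a_2q_2$ satisfies $E|\alpha_a|^2=1$.

Choose $(q_1,q_2)$ uniformly on the unit sphere of $\mathbb K^2$. For fixed $y$, the variable $|\alpha_a|^2$ is then $|\alpha_{a_1}|^2+|\alpha_{a_2}|^2$ times a $\mathrm{Beta}(k/2,k/2)$ variable. The second moment of the latter is $(k+2)/(4(k+1))$. Averaging (9) over $(q_1,q_2)$ and using Jensen's inequality, we find

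$$
1+\frac2r\ \ge\ \frac{k+2}{4(k+1)}\,E\big(|\alpha_{a_1}|^2+|\alpha_{a_2}|^2\big)^2\ \ge\ \frac{k+2}{k+1}.
$$

This says that $r\le2(k+1)$, contrary to the choice of $F$.

*Step 3: Conclusion.* The null space $F_0$ of the form has $\mathbb K$-codimension at most one in $F^\perp$. By (8), $\mathfrak p(F_0,F)\subseteq\mathfrak h$. Hence $\mathfrak s(F\oplus F_0)\subseteq\mathfrak h$, by Lemma 6 if $F_0\neq0$ and trivially otherwise.

So $u(x)$ depends only on the projection of $x$ onto $(F\oplus F_0)^\perp$. Since $u$ is not constant, this space is a line $e\mathbb K$, with $|e|=1$. Thus $u$ is a function of $e^*x$, and by invariance it is a function of $|e^*x|$.

We have shown that every extremal is radial. Since extremals exist, formula (2) and the attainment of the infimum follow from Section 1.2. ∎

## 4. The constant in high dimensions

Put

$$
\ell=\log2\quad(k=1),\qquad \ell=\frac{k-1}4\log D\quad(k=2,4).
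$$

Proposition 2 states that $\rho-D=2\sqrt{\ell D}$, up to an error that is $O(1)$ for $k=1$ and $o(\sqrt{\ell D})$ otherwise. Below, $dq$ is the Haar probability measure on $G$.

*Proof of Proposition 2.*

*Step 1: The upper bound.* Let $z\in\mathbb K$ be the first coordinate of $x$, and let $x_1=\mathrm{Re}\,z$. For $\kappa>0$, let $p$ be the probability density on $S$ proportional to $e^{\kappa x_1}$. Its mean $a=\int x_1p\,d\mu$ increases from $0$ to $1$ with $\kappa$, and we use it as the parameter. Integration by parts gives

$$
\kappa\int(1-x_1^2)\,p\,d\mu=(D-1)a. \tag{10}
$$

We also have

$$
\frac{(D-1)a}{1-a^2}\le\kappa\le\frac{Da}{1-a^2}. \tag{11}
$$

The left inequality follows from (10) and $\int x_1^2p\,d\mu\ge a^2$. The right one is a rearrangement of the bound of Amos [1] on modified Bessel functions,

$$
a=\frac{I_{D/2}(\kappa)}{I_{D/2-1}(\kappa)}\ge\frac{\kappa}{D/2+\sqrt{\kappa^2+D^2/4}} .
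$$

Since $\frac{d}{da}\mathrm{Ent}_\mu(p)=\kappa$, relations (10) and (11) imply

$$
\int\frac{|\nabla p|^2}{p}\,d\mu\le\frac{D(D-1)a^2}{1-a^2},\qquad \mathrm{Ent}_\mu(p)\ge(D-1)\Big(\frac{a^2}2+\frac{a^4}4\Big).
$$

Let $\bar p(x)=\int_Gp(xq)\,dq$, which is invariant. By convexity, $\int|\nabla\bar p|^2/\bar p\,d\mu\le\int|\nabla p|^2/p\,d\mu$. The loss of entropy is

$$
\delta=\mathrm{Ent}_\mu(p)-\mathrm{Ent}_\mu(\bar p)=\int p\log(p/\bar p)\,d\mu .
$$

To estimate it, note that

$$
\bar p/p\ \ge\ \int_Ge^{-\kappa|z|(1-\mathrm{Re}\,q)}dq .
$$

The right side is at least $1/2$ for $k=1$, and at least $c(1+\kappa|z|)^{-(k-1)/2}$ for $k=2,4$. By (10) and symmetry, every real coordinate other than $x_1$ has second moment $a/\kappa$ under $p$. Hence

$$
\int|z|^2p\,d\mu=1-\frac{Na}\kappa\le a^2+\frac kD .
$$

For large $D$, choose $a^2=2\sqrt{\ell/D}$. Then $\delta\le\ell$ for $k=1$. For $k=2,4$, Jensen's inequality gives

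$$
\delta\le\frac{k-1}2\log(Da^2)+C=\ell+O(\log\log D).
$$

Testing (1) with $\sqrt{\bar p}$ now yields

$$
\rho\le\frac{D}{(1-a^2)\Big(1+\frac{a^2}2-\frac{2\delta}{(D-1)a^2}\Big)}=D+\sqrt{\ell D}+\delta\sqrt{D/\ell}+O(\ell).
$$

This is the required upper bound.

*Step 2: The gradient of an extremal varies slowly.* Put $I=E|V|^2>0$ and $\epsilon=\rho-D+3$. The Ricci curvature of $S$ is $D-2$. Bochner's formula and (6) give

$$
\tfrac12\big(\Delta|V|^2+\langle V,\nabla|V|^2\rangle\big)=|\mathrm{Hess}\,w|^2+(D-2-\rho)|V|^2 .
$$

The left side has mean zero under $\nu$. Regard $V$ as a map from $S$ to $\mathbb R^D$. Its differential satisfies $|dV|^2=|\mathrm{Hess}\,w|^2+|V|^2$. Therefore

$$
E|dV|^2=\epsilon I. \tag{12}
$$

In particular $\epsilon>0$, and $\epsilon=O(\sqrt{\ell D})$ by Step 1.

*Step 3: Cutting out one bump.* Choose a smooth function $\chi$ on $G$ with $\int\chi^2dq=1$. Let $e^{-b}$ be the measure of its support, and let $B=\int(\chi^2+|\nabla\chi|^2)\,dq$.

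For $k=1$, take $\chi=\sqrt2\,\mathbf 1_{\{1\}}$, so that $b=\log2$ and $B=1$. For $k=2,4$, take a bump of radius $\sqrt{\epsilon/D}$, so that

$$
B\epsilon\le CD,\qquad b\ge\frac{k-1}2\log\frac D\epsilon-C\ge\ell-O(\log\log D).
$$

Let $V_0,\dots,V_n\in\mathbb K$ be the coordinates of $V$. Define the Lipschitz functions

$$
h_i=|V_i|\,\chi(V_i/|V_i|),
$$

with $h_i=0$ where $V_i=0$. We have $V(xq)=V(x)q$, while $\nu$, $w$ and $|dV_i|$ are invariant. Averaging over $G$ therefore gives

$$
Eh_i^2=E|V_i|^2,\qquad E[h_i^2w]=E[|V_i|^2w],\qquad E|\nabla h_i|^2\le B\,E|dV_i|^2,
$$

as well as $\nu(h_i\ne0)\le e^{-b}$. By Jensen's inequality, the last bound implies $\mathrm{Ent}_\nu(h_i^2)\ge b\,Eh_i^2$.

*Step 4: The lower bound.* The functions $uh_i$ are not invariant, so we apply an inequality for the whole sphere. On the sphere of dimension $d=D-1\geq 3$, the sharp Sobolev inequality of Aubin [2] states that

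$$
\|f\|_{2d/(d-2)}^2\le\|f\|_2^2+\frac4{d(d-2)}\|\nabla f\|_2^2 .
$$

For $\|f\|_2=1$, Jensen's inequality shows that the left side is at least $\exp(2\,\mathrm{Ent}_\mu(f^2)/d)$. Expanding the exponential, we get

$$
2\int|\nabla f|^2d\mu\ge(D-3)\,\varphi\big(\mathrm{Ent}_\mu(f^2)\big),\qquad \varphi(t)=t+\frac{t_+^2}D. \tag{13}
$$

Apply (13) to $uh_i/\sqrt{Eh_i^2}$ for each nonzero $h_i$, and average with weights $Eh_i^2/I$. Put $H=E[|V|^2w]/I$. Since $\varphi$ is increasing and convex, (7), (12) and Step 3 give

$$
2B\epsilon+\rho H\ge(D-3)\,\varphi(H+b).
$$

With $A=(D-3)b-2B\epsilon$, this is

$$
\epsilon H\ge A+(1-3/D)(H+b)_+^2 .
$$

For $k=1$, we have $A=\ell D-O(\sqrt D)$. For $k=2,4$, we have $A\ge(1-o(1))\ell D$. So $A>0$ for large $D$, which forces $H>0$. Dividing by $H$, we obtain

$$
\epsilon\ge\frac AH+\Big(1-\frac3D\Big)H\ge2\sqrt{(1-3/D)A}.
$$

This matches the upper bound of Step 1 to the stated accuracy. ∎
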